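# Good Σ₁-wellorderings in the presence of arbitrarily large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke and Schlicht showed that a measurable cardinal rules out good $\Sigma_1(\kappa)$-wellorderings of $\mathcal P(\kappa)$ at most cardinals $\kappa$ above it. We show that this is the only restriction large cardinals impose at regular non-Mahlo cardinals $\kappa\ge\omega_2$, and in particular at successor cardinals above $\omega_1$. A single set forcing produces such wellorderings at all the remaining cardinals of this kind, together with GCH. We also answer positively their question whether a good $\Sigma_1(\omega_2)$-wellordering of $\mathcal P(\omega_2)$ is consistent with a supercompact cardinal. The main tool is a parameter-free coding by square sequences labelled by graphs.

## 1. Introduction

A wellordering of $\mathcal P(\kappa)$ is a *good $\Sigma_1(\kappa)$-wellordering* if the set of its proper initial segments is definable by a $\Sigma_1$-formula whose only parameter is $\kappa$. In $L$ there is one for every infinite cardinal $\kappa$. The problem is to determine at which cardinals large cardinals refute this.

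Call an uncountable regular cardinal $\kappa$ **unobstructed** if, for every measurable $\delta<\kappa$, the cardinal $\kappa$ is the successor of a cardinal of cofinality $\delta$. If $\delta_0<\delta_1$ are the first two measurable cardinals, this means that
$$\kappa\le\delta_0,\qquad\text{or}\qquad \kappa=\nu^+\ \text{ for some }\nu<\delta_1\text{ with }\operatorname{cf}\nu=\delta_0 .$$

**Fact 1.1** (Lücke–Schlicht [12, Corollary 1.4]). *Assume GCH. If $\kappa$ is uncountable and regular and $\mathcal P(\kappa)$ has a good $\Sigma_1(\kappa)$-wellordering, then $\kappa$ is unobstructed.*

### Previous results

Lücke and Schlicht proved the converse in the minimal models with one and with two measurable cardinals. Their negative result was later strengthened in [10, 14].

Stronger large cardinals can impose further restrictions. Lücke, Schindler and Schlicht [11, Theorem 1.2] showed that a Woodin cardinal below a measurable cardinal rules out $\Sigma_1(\omega_1)$-wellorderings even of the reals. Question 3 of [12] asks whether a good $\Sigma_1(\omega_2)$-wellordering of $\mathcal P(\omega_2)$ is consistent with a supercompact cardinal.

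The closest positive results I know of are these.

- Holy and Lücke [7] force $\Sigma_1$-wellorderings of $H(\kappa^+)$ without restricting large cardinals, but with a parameter from $H(\kappa^+)$. In [8] they use only the parameter $\kappa$, in models with limited large cardinals.
- Schlutzenberg [14] obtains good $\Sigma_1$-wellorderings in $M_1$, the minimal model with one Woodin cardinal, at every uncountable $\kappa$ that is not a limit of measurables. He allows parameters from $H(\kappa)$.
- Lücke [9, Section 6] shows that a $\Sigma_1(\omega_2)$-wellordering *of the reals* is compatible with large cardinals.

### New results

**Theorem A.** *Assume GCH. Let $\theta$ be supercompact, and let $\delta_0<\delta_1$ be the first two measurable cardinals above $\theta$. There is a $\sigma$-closed poset of size $\delta_1$ forcing the following.*

1. *GCH holds, $\theta=\omega_2$, and $\delta_0,\delta_1$ are the first two measurable cardinals.*
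2. *For every regular $\kappa\ge\omega_2$ that is not Mahlo, $\mathcal P(\kappa)$ has a good $\Sigma_1(\kappa)$-wellordering if and only if $\kappa$ is unobstructed. One $\Sigma_1$-formula works for all such $\kappa$.*

By the Lévy–Solovay theorem, large cardinals above $\delta_1$ are preserved. So, at the cardinals covered by the theorem, the pattern that Lücke and Schlicht found in $L[U_0,U_1]$ is compatible with arbitrarily large cardinals.

**Theorem B.** *Assume GCH and let $\lambda$ be supercompact. There is a $\sigma$-closed poset of size less than $\lambda$ forcing that GCH holds and that $\mathcal P(\omega_n)$ has a good $\Sigma_1(\omega_n)$-wellordering whenever $2\le n<\omega$.*

GCH can be forced while preserving supercompactness [13], so Theorem B answers Question 3 of [12] positively.

Neither restriction on the regular cardinal $\kappa$ in Theorem A can simply be dropped. If there is a Woodin cardinal below a measurable, the equivalence fails at $\omega_1$, as noted above. It then also fails at $\delta_0$, because sets of reals that are $\Sigma_1$-definable from a measurable cardinal are $\Sigma^1_3$ (see [11, Section 6]). We do not classify the singular or the Mahlo cardinals.

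### Method

We add a set $B\subseteq H(\kappa)$ from which a good wellordering is $\Sigma_1$-definable. This is a variant of the canonical function coding of [1, 4]. The difficulty is to define $B$ from $\kappa$ alone.

For this we also add a square sequence whose clubs are labelled by the vertices of a graph coding $(H(\kappa),B)$. We show that any competing sequence induces a graph homomorphism, and hence an elementary embedding of $H(\kappa)$ into a transitive set of height $\kappa$. If $\kappa$ is unobstructed, this embedding is the identity.

Separating square principles by mutually generic threads goes back to Jensen; see [3]. Coding structures by graphs goes back to Hedrlín and Pultr; see [6, Chapter 4].

### Conventions

Graphs are undirected and loopless. Homomorphisms preserve relations but need not reflect them. We write $\operatorname{acc}(C)=\{\beta<\sup C:\beta=\sup(C\cap\beta)>0\}$.

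A poset is *$\le\rho$-strategically closed* if the player who moves at even and limit stages can always continue a descending sequence through stage $\rho$. We use the standard theory of iterations and lifting from [2]. We also use the fact that, for mutually generic $x,y,z$, every set of ordinals in $V[x][y]\cap V[x][z]$ lies in $V[x]$.

## 2. Graphs and rigidity

Fix a finite relational signature. The *incidence graph* of a structure $\mathfrak A$ has three kinds of vertices:

- the elements $a$ of $\mathfrak A$;
- the facts $(R,\bar a)$, where $\bar a\in R^{\mathfrak A}$;
- the positions $(R,\bar a,i)$ in such facts.

Join each position $(R,\bar a,i)$ to $(R,\bar a)$ and to $a_i$. Give these vertices the colours "element", $R$ and $(R,i)$ respectively, and number the colours $0,\dots,m-1$. The incidence graph is bipartite, and adjacent vertices have different colours.

The *core* $Z$ is the graph on $\mathbb Z/n$ in which two vertices are adjacent if they differ by $\pm1$ or $\pm2$. Choose $n\equiv1\pmod 3$ large enough that $Z$ contains pairwise disjoint pairs $\{u_c,u'_c\}$, for $c<m$, with $u_c$ and $u'_c$ at distance $c+3$.

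Let $\Gamma(\mathfrak A)$ be the disjoint union of the incidence graph and $Z$, with every vertex of colour $c$ also joined to $u_c$ and $u'_c$.

**Lemma 2.1.**

(a) *A homomorphism $\Gamma(\mathfrak A)\to\Gamma(\mathfrak A')$ restricts to a homomorphism $\mathfrak A\to\mathfrak A'$.*

(b) *$\prod_U\Gamma(\mathfrak A_i)\cong\Gamma(\prod_U\mathfrak A_i)$ for every ultrafilter $U$.*

(c) *There is $\ell>0$, independent of $\mathfrak A$, such that any two vertices of $\Gamma(\mathfrak A)$ are joined by a walk of length exactly $\ell$.*

*Proof.* (a) The vertices lying in a triangle are exactly those of $Z$, so a homomorphism $h$ maps $Z$ into $Z$.

A proper 3-colouring of $Z$ would have period 3, which is impossible. After deleting one vertex, say $0$, the map $i\mapsto i\bmod 3$ on $\{1,\dots,n-1\}$ is a proper colouring. Hence $h{\restriction}Z$ is onto, and so is an automorphism of $Z$.

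If $x$ has colour $c$, then $h(x)$ has two core neighbours whose distance in $Z$ is $c+3$. So $h(x)$ lies outside $Z$ and has colour $c$. Consequently, if $h(R,\bar a)=(R,\bar b)$, then $h(R,\bar a,i)=(R,\bar b,i)$ and $h(a_i)=b_i$.

(b) This follows from Łoś's theorem, since the core and the set of colours are finite.

(c) Every vertex has a neighbour in $Z$, and $Z$ is finite, connected and not bipartite. ∎

Fix a recursive enumeration $\langle\varphi_k:k<\omega\rangle$ of the $\in$-formulas in one free variable. Suppose $N\supseteq\omega$ is transitive and closed under pairing, and $B\subseteq N$. Let $\mathfrak A(N,B)$ be the structure on $N$ with the following relations:

- $\{0\}$ and the successor relation on $\omega$;
- the strict order $<$ on the ordinals of $N$;
- $\{(a,b,\langle a,b\rangle):a,b\in N\}$;
- $\{(k,a):(N,\in)\models\varphi_k(a)\}$;
- the unary relation $B$.

Put $\Gamma(N,B)=\Gamma(\mathfrak A(N,B))$. For fixed $N$, this graph increases with $B$ and commutes with directed unions.

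We need one standard observation.

$(*)$ Let $\nu$ be a cardinal of uncountable cofinality $\delta$. There is a sequence $\langle h_\alpha:\alpha<\nu^+\rangle$ of functions $\delta\to\nu$ that is strictly increasing modulo bounded subsets of $\delta$. If $\nu$ is singular and $\langle\nu_i:i<\delta\rangle$ is an increasing cofinal sequence of infinite cardinals, the $h_\alpha$ can be taken in $\prod_i\nu_i^+$.

Indeed, by diagonalization, any $\nu$ such functions have a strict upper bound modulo bounded sets.

**Lemma 2.2 (Rigidity).** *Let $\kappa$ be unobstructed. Let $N$ be transitive and closed under pairing, with $N\cap\mathrm{Ord}=\kappa$. Let $B\subseteq H(\kappa)$ and $B'\subseteq N$ be functions with domain $\kappa$. If there is a homomorphism $j:\mathfrak A(H(\kappa),B)\to\mathfrak A(N,B')$, then $B=B'$.*

*Proof.* The map $j$ fixes the integers, commutes with ordered pairs and preserves satisfaction. So $j:(H(\kappa),\in)\to(N,\in)$ is elementary.

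Suppose $j$ has a critical point $\delta$. Then $\{X\subseteq\delta:\delta\in j(X)\}$ witnesses that $\delta$ is measurable, so $\kappa=\nu^+$ with $\operatorname{cf}\nu=\delta$. The functions $h_\alpha$ from $(*)$ belong to $H(\kappa)$. The sequence $\langle j(h_\alpha)(\delta):\alpha<\kappa\rangle$ is then strictly increasing and bounded by $j(\nu)<\kappa$, which is impossible.

Thus $j$ fixes all ordinals. Every element of $H(\kappa)$ is coded by a bounded subset of $\kappa$, so $j$ is the identity. Hence $B\subseteq B'$, and equality follows because both are functions on $\kappa$. ∎

## 3. Squares labelled by graphs

A *face* of a graph is a set consisting of one vertex or of two adjacent vertices.

**Definition.** Let $D$ be a set of limit ordinals. A *$\Gamma$-sequence on $D$* is a sequence $\langle s_\alpha:\alpha\in D\rangle$ of functions such that $\operatorname{dom}s_\alpha$ is a face of $\Gamma$ and, for each $v\in\operatorname{dom}s_\alpha$:

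1. $s_\alpha(v)$ is a club in $\alpha$ of order type less than $\alpha$;
2. if $\beta\in\operatorname{acc}(s_\alpha(v))$, then $\beta\in D$, $v\in\operatorname{dom}s_\beta$ and $s_\beta(v)=s_\alpha(v)\cap\beta$.

If $D$ is a club in an uncountable regular cardinal $\kappa$, we call it a *$\square(\kappa,\Gamma)$-sequence*.

A *thread* through such a sequence, possibly in an outer model, is a pair $(w,E)$ of a vertex $w$ and a club $E\subseteq\kappa$ such that $s_\beta(w)$ is defined and equals $E\cap\beta$ for all $\beta\in\operatorname{acc}(E)$. We call $w$ its *label*.

**Lemma 3.1.** *Fix a $\square(\kappa,\Gamma)$-sequence.*

(a) *It has no thread in any outer model in which $\kappa$ is regular.*

(b) *In an outer model where $\operatorname{cf}\kappa>\omega$, distinct threads have adjacent labels, and there are at most two threads.*

(c) *Over such a model, $\sigma$-closed forcing adds no new thread.*

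*Proof.* (a) If $\kappa$ is regular, every club $E\subseteq\kappa$ has an accumulation point $\beta$ with $\operatorname{otp}(E\cap\beta)=\beta$.

(b) Any finitely many threads have unboundedly many common accumulation points. So threads with the same label are equal, and the labels of any finitely many threads lie in one face.

(c) Suppose a condition forces that there is a new thread with label $w$. Two mutually generic filters containing it give the same thread, by (b). That thread therefore lies in the model we started from. ∎

The next lemma turns threads into homomorphisms. Its ultrafilter is what allows us to treat many cardinals at once.

**Lemma 3.2.** *Let $S$ be a $\square(\kappa,\Gamma')$-sequence, and let $\mathcal J$ be a possibly improper ideal on a set $K$. For $i\in K$, let $\Gamma_i=\Gamma(\mathfrak A_i)$. For each vertex $v$ of $\Gamma_i$, let $T_{i,v}$ be a poset with a largest element.*

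*For $f\in\prod_i\Gamma_i$ and $A\subseteq K$, let $T_f^A$ be the product of the $T_{i,f(i)}$, $i\in A$, with supports in $\mathcal J$. Put $T_f=T_f^K$. Assume:*

(i) *every $T_f$ forces that $S$ has a thread;*

(ii) *if $f$ and $f'$ are pointwise adjacent, then $T_f\times T_{f'}$ adds no $\omega$-sequences of ordinals.*

*Then there is an ultrafilter $U$ on $K$ such that:*

(a) *$T_f^A$ forces that $S$ has a thread, for all $f$ and all $A\in U$;*

(b) *$U\cap\mathcal J\neq\emptyset$;*

(c) *there is a homomorphism $\prod_U\Gamma_i\to\Gamma'$.*

*Proof.* (a) Fix pointwise adjacent $f,f'$ and a set $A\subseteq K$. A generic filter for $T_f\times T_{f'}$ consists of mutually generic filters $x,y,x',y'$ for
$$T_f^A,\qquad T_f^{K\setminus A},\qquad T_{f'}^A,\qquad T_{f'}^{K\setminus A}.$$
By mutual genericity, each thread in the extension has a *base*: the least subset of $\{x,y,x',y'\}$ whose generic extension contains it. Bases are nonempty by Lemma 3.1(a).

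By (i), each of $\{x,y\}$, $\{x',y'\}$, $\{x,y'\}$ and $\{x',y\}$ includes a base. By (ii) and Lemma 3.1(b), there are therefore exactly two threads, with bases $X\subseteq\{x,y\}$ and $X'\subseteq\{x',y'\}$. The two mixed pairs give
$$\big(X=\{x\}\text{ or }X'=\{y'\}\big)\quad\text{and}\quad\big(X=\{y\}\text{ or }X'=\{x'\}\big).$$
So $(X,X')$ is either $(\{x\},\{x'\})$ or $(\{y\},\{y'\})$. Hence $V[x][y]$ contains exactly one thread, and
$$V[x]\text{ has a thread}\iff V[x']\text{ has a thread}\iff V[y]\text{ has no thread}.$$
This holds for all generic filters. Conditions for $x$ and for $x'$ can be chosen independently, so the common truth value does not depend on the filters.

Let $U_f=\{A\subseteq K:T_f^A\text{ forces that }S\text{ has a thread}\}$. We have shown that $U_f=U_{f'}$, and that $U_f$ contains exactly one of $A$ and $K\setminus A$. It is closed under supersets. If $A,A'\in U_f$, then the unique thread in a $T_f$-extension lies in both subextensions, and so in the one given by $A\cap A'$. Thus $U_f$ is an ultrafilter.

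By Lemma 2.1(c), any two functions are connected by a finite chain of pointwise adjacent functions. So $U=U_f$ does not depend on $f$.

(b) Fix $f$, and let $\dot E$ name the club of the unique thread added by $T_f$. It is not in $V$. So there are $\beta$ and $t,t'\in T_f$ with $t\Vdash\beta\in\dot E$ and $t'\Vdash\beta\notin\dot E$. Let $A\in\mathcal J$ include both supports.

Suppose $K\setminus A\in U$. Take mutually generic filters $x\ni t$ and $x'\ni t'$ for $T_f^A$, and $y$ for $T_f^{K\setminus A}$. The thread in $V[y]$ is the unique thread of $V[x][y]$ and also of $V[x'][y]$, a contradiction. Hence $A\in U$.

(c) For each $f$, choose $t_f\in T_f$ deciding the label of the unique thread to be $w_f$. If $A\in U$, that thread lies in the subextension given by $A$. So $t_f{\restriction}A$ forces in $T_f^A$ that there is a thread with label $w_f$.

Suppose $f(i)$ and $f'(i)$ are adjacent for all $i$ in some $A\in U$. Force with $T_f^A\times T_{f'}^A$ below $(t_f{\restriction}A,t_{f'}{\restriction}A)$. By (ii), applied after changing $f'$ outside $A$, the cofinality of $\kappa$ remains uncountable.

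We obtain threads with labels $w_f$ and $w_{f'}$. They are distinct, since otherwise they would lie in $V$. By Lemma 3.1(b), $w_f$ and $w_{f'}$ are adjacent. Choosing a representative $f$ of each class modulo $U$ and sending the class to $w_f$ gives the homomorphism. ∎

## 4. The forcing at one cardinal

Assume GCH, let $\kappa\ge\omega_2$ be regular, and put $I=[\kappa,\kappa^+)$. Fix *parameters* $\langle\pi_\alpha,x_\alpha:\alpha\in I\rangle$, where each $\pi_\alpha:\kappa\to\alpha$ is a bijection and the $x_\alpha$ list $\mathcal P(\kappa)$, possibly with repetitions.

Put $o_\alpha(\xi)=\operatorname{otp}\pi_\alpha[\xi]$. Modulo the club filter, $o_\alpha$ is independent of the choice of $\pi_\alpha$, and $o_\alpha<o_\beta$ whenever $\alpha<\beta$.

Write $\Gamma(b)$ for $\Gamma(H(\kappa),b)$. Its vertices belong to $H(\kappa)$. Fix a core vertex $v_0$.

The poset $\mathbb R_\kappa$ consists of the trivial condition $(\emptyset,\emptyset)$ and all pairs $p=(b,c)$ satisfying the following.

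1. $b\in H(\kappa)$ is a function on $\gamma+1$, for some limit ordinal $\gamma>\omega_1$. Each $b(\xi)$ is a pair $(s_\xi,d_\xi)$ of possibly empty functions, and $d_\gamma=\emptyset$.
2. $D=\{\xi\le\gamma:s_\xi\ne\emptyset\}$ is a closed set of limit ordinals containing $\gamma$, and $\langle s_\xi:\xi\in D\rangle$ is a $\Gamma(b)$-sequence. For each $\xi\in D$, $\operatorname{dom}s_\xi$ is a face of $\Gamma(b{\restriction}\xi)$.
3. $c$ is a function whose domain is a subset of $I$ of size less than $\kappa$. Each $c(\alpha)$ is a closed subset of $\gamma+1$ containing $\gamma$. If $\xi\in c(\alpha)$ and $d_\xi\ne\emptyset$, then
$$d_\xi(o_\alpha(\xi))=(x_\alpha\cap\xi,\ c(\alpha)\cap\xi).$$

We put $q\le p$ if $b^q\supseteq b^p$, $\operatorname{dom}c^q\supseteq\operatorname{dom}c^p$, and $c^q(\alpha)\cap(\gamma^p+1)=c^p(\alpha)$ for all $\alpha\in\operatorname{dom}c^p$.

For a nontrivial condition, call $\gamma$ its *height*, $\operatorname{dom}s_\gamma$ its *top face*, and the sets $s_\gamma(v)$ its *top clubs*. Write $q\preceq p$ if $q\le p$, the top faces agree, and each top club of $q$ end-extends the corresponding top club of $p$.

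**Lemma 4.1 (Extensions).** *Let $p$ be a condition and $\sigma$ a face of $\Gamma(b^p)$. For $v\in\sigma$, let $t_v$ be empty or of the form $s^p_\beta(v)$. Then $p$ has extensions of arbitrarily large height with top face $\sigma$, whose top club at $v$ end-extends $t_v$ and has order type $\operatorname{otp}(t_v)+\omega$. Any fewer than $\kappa$ elements of $I$ can be added to $\operatorname{dom}c$ at the same time.*

*Proof.* Take a large limit ordinal $\eta<\kappa$ and let $\gamma=\eta+\omega$. Put
$$s_\gamma(v)=t_v\cup\{\sup t_v\}\cup(\eta,\gamma).$$
Let all other new $s_\xi$, and all new $d_\xi$, be empty. Add $\gamma$ to each old $c(\alpha)$, and put $c(\alpha)=\{\gamma\}$ for new $\alpha$. ∎

**Lemma 4.2 (Limits).**

(a) *$\mathbb R_\kappa$ is $\sigma$-closed.*

(b) *Let $Y$ be a nonempty $\preceq$-directed set of size less than $\kappa$, and let $\gamma$ be the supremum of its heights. Suppose that, for each $v$ in the common top face, the union of the top clubs at $v$ has order type less than $\gamma$. Then $Y$ has a $\preceq$-lower bound with these unions as its top clubs.*

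*Proof.* In both cases take the union of the $b$'s and the coordinatewise union of the $c$'s. If the supremum $\gamma$ of the heights is attained, this is already a condition.

Otherwise add $\gamma$ to every $c(\alpha)$ and put $d_\gamma=\emptyset$. In (a), let $s_\gamma$ have domain $\{v_0\}$ and let $s_\gamma(v_0)$ be a cofinal subset of $\gamma$ of order type $\omega$. In (b), let $s_\gamma$ consist of the unions of the top clubs. ∎

**Lemma 4.3.**

(a) *$\mathbb R_\kappa$ has size $\kappa^+$, is $\kappa^+$-cc, and is $\le\rho$-strategically closed for every $\rho<\kappa$.*

(b) *For $J\subseteq I$, every generic filter for $\mathbb R_\kappa$ restricts to a generic filter for $\mathbb R_\kappa{\restriction}J=\{p:\operatorname{dom}c^p\subseteq J\}$.*

*Proof.* (a) Two conditions with the same $b$, whose $c$'s agree on their common domain, are compatible. The size and the chain condition follow from GCH and the $\Delta$-system lemma.

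For strategic closure, the even player uses Lemma 4.1 to make her nontrivial moves $\preceq$-descending, with top face $\{v_0\}$ and heights above $\omega\cdot\rho$. Her top club at stage $\zeta\le\rho$ has order type at most $\omega\cdot\zeta$. So Lemma 4.2(b) applies at limit stages.

(b) The map $(b,c)\mapsto(b,c{\restriction}J)$ is a projection. Indeed, suppose $q\in\mathbb R_\kappa{\restriction}J$ extends the image of $p$. Extend $c^q$ by assigning $c^p(\alpha)\cup\{\gamma^q\}$ to each $\alpha\in\operatorname{dom}c^p\setminus J$. The result is a condition below $p$ with image $q$. ∎

In particular, $\mathbb R_\kappa$ preserves cofinalities and does not change $H(\kappa)$. A generic filter $r$ gives a function $B=\bigcup_{p\in r}b^p$ on $\kappa$ and clubs $C_\alpha=\bigcup_{p\in r}c^p(\alpha)$ for $\alpha\in I$. The nonempty $s_\xi$ form a $\square(\kappa,\Gamma(B))$-sequence.

**Lemma 4.4 (Decoding).** *There is a $\Sigma_1$-formula $\psi$, independent of $\kappa$, such that in $V[r]$ the formula $\psi(X,B,\kappa)$ defines the set of proper initial segments of a wellordering of $\mathcal P(\kappa)$.*

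*Proof.* We first show that $F=\{\xi<\kappa:d_\xi\ne\emptyset\}$ is stationary.

Let $p_0$ force that $\dot C$ is a club, and assume $\operatorname{dom}c^{p_0}\ne\emptyset$. Build a descending sequence $\langle p_n:n<\omega\rangle$ with heights $\gamma_n$ as follows. Given $p_n$, choose a club $Z_n$ of ordinals $\xi$ for which $\alpha\mapsto o_\alpha(\xi)$ is injective on $\operatorname{dom}c^{p_n}$. Choose $p_{n+1}$ so that the interval $(\gamma_n,\gamma_{n+1})$ meets $Z_0\cap\dots\cap Z_n$ and is forced to meet $\dot C$.

Then $\gamma=\sup_n\gamma_n$ belongs to every $Z_n$. Form the limit as in Lemma 4.2(a), but define
$$d_\gamma(o_\alpha(\gamma))=(x_\alpha\cap\gamma,\ c(\alpha)\cap\gamma)\qquad(\alpha\in\operatorname{dom}c).$$
This is well defined by injectivity. Add a new top level at $\gamma+\omega$ as in Lemma 4.1. The resulting condition forces $\gamma\in\dot C\cap F$.

It follows that, for $\alpha\in I$, the pair $(x_\alpha,C_\alpha)$ is the unique pair $(x,y)$ of subsets of $\kappa$ for which there are a bijection $\pi:\kappa\to\alpha$ and a club $C$ such that
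$$d_\xi(\operatorname{otp}\pi[\xi])=(x\cap\xi,\ y\cap\xi)\quad\text{for all }\xi\in C\cap F.$$
So the function $\alpha\mapsto(x_\alpha,C_\alpha)$ is $\Sigma_1(B,\kappa)$-definable. By Collection, so is the set of its proper initial segments.

Say that a pair $(b,c)$ *fits* if $b\subseteq B$ and $c$ is a partial function on $I$ with $c(\alpha)=C_\alpha\cap\operatorname{dom}b$ for all $\alpha\in\operatorname{dom}c$. A condition belongs to $r$ exactly when it fits. For the nontrivial direction, a fitting condition is extended by every member of $r$ with large enough height and domain.

Fix the usual absolute $\Sigma_1(\kappa)$-definable surjection $\tau:\mathcal P(\kappa)\to H(\kappa^+)$ given by transitive collapses. Put
$$y_\alpha=\{\xi<\kappa:(\xi,p)\in\tau(x_\alpha)\text{ for some fitting pair }p\}.$$
The set $y_\alpha$ is computed from $B$, $x_\alpha$ and any initial segment of $\langle C_\beta:\beta\in I\rangle$ reaching beyond the rank of $\tau(x_\alpha)$. So $\alpha\mapsto y_\alpha$ is $\Sigma_1(B,\kappa)$-definable. By the chain condition, every subset of $\kappa$ has a nice name in $H(\kappa^+)^V$, and hence equals some $y_\alpha$.

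Order $\mathcal P(\kappa)$ by first occurrence in this list. The proper initial segments are exactly the sets $\{y_\alpha:\kappa\le\alpha<\beta\}$ for $\beta\in I$. This gives $\psi$. ∎

Let $\Phi(B',\kappa)$ be the following statement:

> $B'$ is a function with domain $\kappa$, and there are a transitive set $N\supseteq B'$, closed under pairing and with $N\cap\mathrm{Ord}=\kappa$, and a $\Gamma(N,B')$-sequence on a club in $\kappa$.

This is $\Sigma_1$, because satisfaction and order types are $\Delta_1$. In $V[r]$, the statement $\Phi(B,\kappa)$ holds with $N=H(\kappa)$. Our wellorderings will be defined by the $\Sigma_1$-formula
$$\varphi(X,\kappa)\ :\equiv\ \exists B'\,\big(\Phi(B',\kappa)\wedge\psi(X,B',\kappa)\big).$$
It remains to arrange that $B$ is the only solution of $\Phi$.

## 5. Iterating and threading

Work in a model $W$ of GCH. Let $K$ be a nonempty set of regular cardinals $\ge\omega_2$, and let $\chi=(\sup K)^+$. An *Easton set* is a subset of $K$ that lies in $W$ and is bounded below every inaccessible cardinal.

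Let $\mathbb P$ be the iteration of the posets $\mathbb R_\kappa$, $\kappa\in K$, with any choice of parameters, in which the domains of conditions are Easton sets. Write $\mathbb P_\lambda$ for the part with coordinates below $\lambda$. With the usual conventions on names, $\mathbb P\in H(\chi^+)$.

The standard analysis of Easton iterations [2, Section 7] applies by Lemmas 4.2 and 4.3. The poset $\mathbb P$ is $\sigma$-closed, and for each regular uncountable $\lambda$:

- $|\mathbb P_\lambda|\le\lambda$;
- $\mathbb P_{\lambda+1}$ is $\lambda^+$-cc and has size at most $\lambda^+$;
- the iteration of the coordinates above $\lambda$ is $\le\lambda$-strategically closed, by playing the strategies coordinatewise.

In particular, $\mathbb P$ adds no $\omega_1$-sequences. These factorizations show that $\mathbb P$ preserves cofinalities and the equation $2^\lambda=\lambda^+$ for regular $\lambda$. For singular $\nu$ of cofinality $\lambda$, we get $2^\nu=\nu^\lambda=\nu^+$ by counting $\mathbb P_{\lambda+1}$-names. Thus, inductively, GCH holds at every stage and at the end.

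Let $G$ be $\mathbb P$-generic. For $\kappa\in K$, the set $H(\kappa)$ is the same in $W[G_\kappa]$ and $W[G]$. Let $B_\kappa$ and $\langle s^\kappa_\xi\rangle$ be the objects added at $\kappa$, and put
$$\mathfrak A_\kappa=\mathfrak A(H(\kappa),B_\kappa),\qquad\Gamma_\kappa=\Gamma(\mathfrak A_\kappa).$$

For a vertex $v$ of $\Gamma_\kappa$, let $T_{\kappa,v}$ consist of $\emptyset$ and all countable sets of the form $s^\kappa_\beta(v)$, ordered by end-extension. Let $\mathcal J$ be the ideal generated by the Easton sets.

If $e\in W[G]$ assigns a face $e(\kappa)$ of $\Gamma_\kappa$ to each $\kappa\in K$, put
$$T_e=\prod_{\kappa\in K}\ \prod_{v\in e(\kappa)}T_{\kappa,v},$$
computed in $W[G]$ with supports in $\mathcal J$. The posets $T_f$ and $T_f\times T_{f'}$ in hypotheses (i) and (ii) of Lemma 3.2 are of this form.

Given a name $\dot e$ for such a function, let $\mathbb B$ consist of the pairs $(p,a)$ with $p\in\mathbb P$ and $a\subseteq\operatorname{dom}p$ such that, for all $\kappa\in a$:

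- $p{\restriction}\kappa$ forces that $p(\kappa)$ is nontrivial and has countable top clubs;
- $p$ forces that the top face of $p(\kappa)$ is $\dot e(\kappa)$.

Put $(q,a')\le(p,a)$ if $q\le p$, $a'\supseteq a$, and $q{\restriction}\kappa\Vdash q(\kappa)\preceq p(\kappa)$ for all $\kappa\in a$. Note that $\mathbb B\in H(\chi^+)$.

**Lemma 5.1.**

(a) *$\mathbb B$ embeds densely into $\mathbb P*\dot T_{\dot e}$. For each Easton set $a_0$, the pairs $(p,a)$ with $a\supseteq a_0$ are dense.*

(b) *$\mathbb B$ is $\sigma$-closed. Hence $T_e$ adds no $\omega$-sequences of ordinals over $W[G]$.*

(c) *Let $Y\subseteq\mathbb B$ be directed and of size at most $\omega_1$. Suppose that for every $(p,a)\in Y$ there is $(p',a')\in Y$ with $\operatorname{dom}p\subseteq a'$. Then the first coordinates of the members of $Y$ have a common lower bound in $\mathbb P$.*

*Proof.* (a) Send $(p,a)$ to $(p,\dot t)$, where $\dot t$ lists the top clubs of $p(\kappa)$ for $\kappa\in a$ and is trivial elsewhere. This map preserves and reflects the order.

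For density, fix $(p,\dot t)\in\mathbb P*\dot T_{\dot e}$. Say that $q$ *settles* $\kappa$ if $\kappa\in\operatorname{dom}q$ and there are $\mathbb P_\kappa$-names $\dot\sigma,\dot u$ such that:

- $q$ forces $\dot e(\kappa)=\dot\sigma$ and $\dot t(\kappa)=\dot u$;
- $q{\restriction}\kappa$ forces that $q(\kappa),\dot\sigma,\dot u$ satisfy the hypotheses of Lemma 4.1.

This property is preserved by strengthening $q$.

*Claim. For every nonempty Easton set $a$, every condition has an extension that settles all members of $a$ and is unchanged below $\min a$.*

First let $a=\{\kappa\}$. Over $W[G_\kappa]$, the remaining forcing does not change $H(\kappa)$. So densely many of its conditions decide $\dot e(\kappa)$ and $\dot t(\kappa)$. A further extension has a $\kappa$-th coordinate tall enough to witness that the decided face and clubs occur in $\Gamma_\kappa$ and $\langle s_\xi^\kappa\rangle$.

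Mix such conditions along a maximal antichain of $\mathbb P_\kappa$. The result is a condition, since $|\mathbb P_\kappa|\le\kappa$ and a union of $\kappa$ Easton sets disjoint from $\kappa$ is Easton.

Now use induction on $\operatorname{otp}a$. If $a$ has a maximum, apply the induction hypothesis and then the case just treated.

Otherwise $\nu=\sup a$ is singular. Let $\lambda=\operatorname{cf}\nu$ and $\mu=\min(a\setminus(\lambda+1))$. First settle $a\cap\mu$ by induction. Then write $a\setminus\mu$ as the union of $\lambda$ proper initial segments. Settle these in turn at the odd stages of a descending sequence of length $\lambda+1$, leaving everything below $\mu$ unchanged. At even and limit stages, use the coordinatewise strategies. This is possible because the coordinates involved exceed $\lambda$, and a union of $\lambda$ Easton sets above $\lambda$ is Easton. The claim follows.

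Strengthen $p$ to force that the support of $\dot t$ is contained in a fixed Easton set $a\supseteq a_0$. Take $q\le p$ settling all of $a$, and apply Lemma 4.1 at every coordinate in $a$. This gives $(q',a)\in\mathbb B$ whose image extends $(p,\dot t)$.

(b) Given a descending sequence $(p_n,a_n)$, build a lower bound by recursion on coordinates. On $\bigcup_na_n$ use Lemma 4.2(b); the new top clubs are countable. Elsewhere use Lemma 4.2(a).

(c) The union of the domains is Easton. Build a lower bound $q$ by recursion on this set. At a coordinate $\kappa$, the pairs $(p,a)\in Y$ with $\kappa\in a$ are dense in $Y$. The condition $q{\restriction}\kappa$ forces that their $\kappa$-th coordinates are $\preceq$-directed.

Each union of top clubs is the union of an end-extension chain of countable sets, so it has order type at most $\omega_1$. Since heights exceed $\omega_1$, Lemma 4.2(b) supplies $q(\kappa)$. ∎

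The next lemma is the only place where supercompactness is used. It relies on the absorption theorem for the Lévy collapse [2, Section 14]: if $\eta$ is inaccessible, $\theta<\eta$, and $\mathbb B$ is $\sigma$-closed of size less than $\eta$, then $\mathbb B\times\mathrm{Col}(\omega_1,[\theta,\eta))$ is forcing equivalent to $\mathrm{Col}(\omega_1,[\theta,\eta))$.

**Lemma 5.2.** *Suppose $W=V[g]$, where $g$ is $\mathrm{Col}(\omega_1,{<}\theta)$-generic and $\theta$ is $\chi$-supercompact in $V$. In $W[G]$, let $\kappa\in K$, let $S=\langle s_\beta:\beta\in D\rangle$ be a $\square(\kappa,\Gamma')$-sequence for any graph $\Gamma'$, and let $f\in\prod_{\lambda\in K}\Gamma_\lambda$. Then $T_f$ forces that $S$ has a thread.*

*Proof.* Form $\mathbb B$ from a name for the function $\lambda\mapsto\{f(\lambda)\}$. An arbitrary $T_f$-extension of $W[G]$ has the form $W[k]$, where $k$ is $\mathbb B$-generic and induces $G$.

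Let $j:V\to M$ be a $\chi$-supercompactness embedding with critical point $\theta$. Then $M[g]$ is closed under $\chi$-sequences in $W$, so it contains $H(\chi^+)^W$.

Let $h$ be $\mathrm{Col}(\omega_1,[\theta,j(\theta)))$-generic over $W[k]$. By absorption in $M[g]$, the model $M^*=M[g][k][h]$ is an extension of $M$ by a $\mathrm{Col}(\omega_1,{<}j(\theta))$-generic filter extending $g$. Hence $j$ lifts to $j:W\to M^*$.

The set $j[k]$ belongs to $M^*$. Indeed, it is computed from $k$, from $j{\restriction}\chi$, and from a surjection $\chi\to\mathbb B$ in $W$ together with its image under $j$. In $M^*$ it is a directed subset of $j(\mathbb B)$ of size at most $\omega_1$. By Lemma 5.1(a) and genericity, it satisfies the remaining hypothesis of Lemma 5.1(c).

By elementarity, $j[G]$ therefore has a lower bound in $j(\mathbb P)$. Force below this bound to obtain $G^*$, and lift again to $j:W[G]\to M^*[G^*]$.

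Let $\gamma=\sup j[\kappa]$. Then $\gamma<j(\kappa)$ and $\gamma\in j(D)$. Choose a club $C$, with label $w^*$, at level $\gamma$ of $j(S)$. The model $M^*[G^*]$ has the same $\omega$-sequences of ordinals as $M$. So in it $\gamma$ has uncountable cofinality and $j[\kappa]$ is closed under countable suprema. Thus
$$Y=\{\beta<\kappa:j(\beta)\in\operatorname{acc}(C)\}$$
is unbounded in $\kappa$.

For $\beta\in Y$ we have $\beta\in D$ and $w^*\in j(\operatorname{dom}s_\beta)$. Faces are finite, so $w^*=j(w)$ for some vertex $w$. Moreover,
$$j(s_\beta(w))=C\cap j(\beta)\qquad\text{for all }\beta\in Y.$$
By elementarity, the clubs $s_\beta(w)$ for $\beta\in Y$ end-extend one another. Their union gives a thread with label $w$.

Since $|\kappa|=\omega_1$ in $M^*$ and $j(\mathbb P)$ adds no $\omega_1$-sequences over $M^*$, we have $Y\in M^*$. The thread therefore lies in $W[k][h]$. Finally, $h$ is generic for a $\sigma$-closed poset over $W[k]$, where $\operatorname{cf}\kappa>\omega$. By Lemma 3.1(c), the thread lies in $W[k]$. ∎

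## 6. Uniqueness of the code

**Theorem 6.1.** *Assume GCH in $V$. Let $\theta$ be inaccessible, and let $W$ be a $\mathrm{Col}(\omega_1,{<}\theta)$-extension of $V$. Let $K$, $\mathbb P$ and $G$ be as in Section 5. Suppose that $\theta$ is $(\sup K)^+$-supercompact in $V$, and that every member of $K$ is unobstructed in $W[G]$.*

*Then in $W[G]$, for every $\kappa\in K$, the formula $\varphi(X,\kappa)$ defines the set of proper initial segments of a wellordering of $\mathcal P(\kappa)$.*

*Proof.* Fix $\kappa\in K$. The forcing above $\kappa$ does not change $H(\kappa^+)$. So it affects neither the $\Sigma_1$-truths about members of $H(\kappa^+)$ nor the measurability of cardinals below $\kappa$. We may therefore assume $\kappa=\max K$.

Work in $W[G]$. By Lemma 4.4, it suffices to show that $\Phi(B',\kappa)$ implies $B'=B_\kappa$. Let $\Phi(B',\kappa)$ be witnessed by $N$ and a $\square(\kappa,\Gamma(N,B'))$-sequence $S$.

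Lemmas 5.2 and 5.1(b) verify the hypotheses of Lemma 3.2. Let $U$ be the resulting ultrafilter on $K$. By Lemmas 3.2(c) and 2.1, there is a homomorphism
$$\prod\nolimits_U\mathfrak A_\lambda\longrightarrow\mathfrak A(N,B').\tag{1}$$
If $\{\kappa\}\in U$, the ultraproduct is $\mathfrak A_\kappa$, and Lemma 2.2 gives $B'=B_\kappa$. We assume $\{\kappa\}\notin U$ and derive a contradiction.

**Step 1. We have $\kappa=\nu^+$ with $\nu$ singular, and $U$ contains no bounded subset of $\nu$.**

By Lemma 3.2(b), $U$ contains an Easton set $A\subseteq\kappa$. Let $A'\subseteq A$ belong to $U$, and fix any $f$. The poset $T_f^{A'}$ adds a thread, so it destroys the regularity of $\kappa$. Hence
$$\kappa\le|T_f^{A'}|\le\prod_{\lambda\in A'}\lambda .$$
If $A'$ had a maximum $\mu$, then $A'\cap\mu$ would be bounded in $\mu$, and by GCH the product would have size $\mu<\kappa$. So $A'$ has no maximum.

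Its supremum $\nu$ is then singular, and the product has size at most $\nu^+$. It follows that $\kappa=\nu^+$. As $A'$ was arbitrary, Step 1 follows.

**Step 2. The cardinal $\delta=\operatorname{cf}\nu$ is measurable.**

The homomorphism (1) preserves $<$. Therefore
$$\prod\nolimits_U(\lambda,<)\ \text{ embeds into }(\kappa,<).\tag{2}$$
In particular, the ultrapower of $\omega$ by $U$ is wellfounded, so $U$ is countably complete.

By Step 1, $U$ is nonprincipal and not $(\operatorname{cf}\nu)^+$-complete. Its completeness is thus a measurable cardinal $\delta\le\operatorname{cf}\nu$. Since $\kappa$ is unobstructed, $\delta=\operatorname{cf}\nu$.

**Step 3. The ultraproduct in (2) is too long.**

Choose a continuous increasing sequence $\langle\nu_i:i<\delta\rangle$, cofinal in $\nu$, of singular cardinals above $\delta$, each of cofinality less than $\delta$. For $\lambda\in K\cap(\nu_0,\nu)$, let $i(\lambda)$ be the index with $\nu_{i(\lambda)}<\lambda<\nu_{i(\lambda)+1}$.

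Each such $\lambda$ is unobstructed, so it is the successor of a cardinal of cofinality $\delta$. Consequently $\nu_{i(\lambda)}^+<\lambda$.

By $(*)$, choose $\langle h_\alpha:\alpha<\kappa\rangle$ in $\prod_i\nu_i^+$, strictly increasing modulo bounded sets. Put $h_\kappa(i)=\nu_i^+$. By Step 1, the functions
$$\lambda\mapsto h_\alpha(i(\lambda))\qquad(\alpha\le\kappa)$$
represent a strictly increasing sequence of length $\kappa+1$ in $\prod_U(\lambda,<)$. This contradicts (2). ∎

**Proof of Theorem B.** By reflection, there is a $\theta$ below the given supercompact cardinal that is $\theta^{+\omega+1}$-supercompact. Apply Theorem 6.1 with $K=\{\theta^{+n}:n<\omega\}$. In the extension $K=\{\omega_n:2\le n<\omega\}$, and these cardinals are unobstructed. The whole forcing is $\sigma$-closed, has size at most $\theta^{+\omega+1}$, and forces GCH. ∎

## 7. Proof of Theorem A

Let $W$ be a $\mathrm{Col}(\omega_1,{<}\theta)$-extension of $V$. It satisfies GCH, and its first two measurable cardinals are $\delta_0$ and $\delta_1$. In $W$, put
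$$K=\{\kappa\in[\omega_2,\delta_0):\kappa\text{ is regular and not Mahlo}\}\ \cup\ \{\nu^+:\nu<\delta_1\text{ is a cardinal and }\operatorname{cf}\nu=\delta_0\}.$$
Let $\mathbb P$ be the corresponding iteration, with the parameters at $\delta_0^+$ chosen as described below, and let $G$ be generic. The combined forcing is $\sigma$-closed, has size $\delta_1$, and forces GCH and $\theta=\omega_2$.

We use the following standard construction of generic filters. Suppose an inner model $M$ is closed under $\delta$-sequences and $Q\in M$ is $\le\delta^+$-strategically closed in $M$. Suppose also that $M$ has only $\delta^+$ dense subsets of $Q$, as counted in the universe. Then there is an $M$-generic filter for $Q$. To build it, meet the dense sets one at a time against the strategy; every proper initial part of the play lies in $M$.

**The cardinal $\delta_0$ remains measurable.** Write $\delta=\delta_0$ and $\kappa=\delta^+$. Let $j:W\to M$ be the ultrapower by a normal measure on $\delta$. As $\delta$ is Mahlo in $M$, we have
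$$j(\mathbb P_\delta)\cong\mathbb P_\delta*\dot{\mathbb R}_\kappa^M*\dot Q,$$
where $\dot Q$ is forced over $M$ to be $\le\kappa$-strategically closed.

The model $M[G_\delta]$ is closed under $\delta$-sequences in $W[G_\delta]$, so the two models have the same $H(\kappa)$. The parameters of $\mathbb R_\kappa^M$ are indexed by $J=[\kappa,(\kappa^+)^M)$, which is a proper initial segment of $[\kappa,\kappa^+)$. *Choose the parameters of $\mathbb R_\kappa$ to extend them.* This choice depends only on $j$ and $\mathbb P_\delta$, and it gives $\mathbb R_\kappa^M=\mathbb R_\kappa{\restriction}J$.

By Lemma 4.3(b), the generic filter $r$ at $\kappa$ induces a generic filter $r'$ for $\mathbb R_\kappa^M$. Since $r$ adds no $\delta$-sequences, $M[G_\delta][r']$ is closed under $\delta$-sequences in $W[G_\delta][r]$. It has at most $|j(\delta^+)|=\delta^+$ dense subsets of $Q$.

We can therefore build a generic filter for $Q$ in $W[G_\delta][r]$, and lift $j$ to $W[G_\delta]$ there. The derived ultrafilter is a measure on $\delta$ in $W[G]$, because no $\delta$-sequences are added after $\mathbb P_\delta$.

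**The cardinal $\delta_1$ remains measurable.** Let $j$ now be the ultrapower embedding by a normal measure on $\delta_1$. We have $\mathbb P=\mathbb P_{\delta_1}$, and neither $\delta_1$ nor $\delta_1^+$ belongs to $j(K)$. So $j(\mathbb P)\cong\mathbb P*\dot Q$, where $\dot Q$ is forced over the ultrapower to be $\le\delta_1^+$-strategically closed. The same construction lifts $j$ inside $W[G]$.

**Mahlo cardinals are preserved.** Let $\rho$ be Mahlo in $W$. Then $\rho\notin K$, the poset $\mathbb P_\rho$ is $\rho$-cc, and the remaining forcing adds no subsets of $\rho$. Since cofinalities and GCH are preserved, $\rho$ is Mahlo in $W[G]$.

**There are no new measurable cardinals.** We use Hamkins's theorem [5]: a nontrivial forcing of size at most $\rho$, followed by a $\le\rho$-strategically closed forcing, creates no measurable cardinals above $\rho$.

It applies to $\mathbb P$ with $\rho$ the least Mahlo cardinal of $W$. No cardinal $\le\rho$ is measurable in $W[G]$, since a measurable cardinal has Mahlo cardinals below it. Thus $\delta_0$ and $\delta_1$ are the first two measurable cardinals of $W[G]$, which proves (1).

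It follows that, in $W[G]$, the set $K$ consists exactly of the unobstructed regular cardinals $\ge\omega_2$ that are not Mahlo. By Theorem 6.1, the formula $\varphi$ gives a good $\Sigma_1(\kappa)$-wellordering of $\mathcal P(\kappa)$ for every $\kappa\in K$. Fact 1.1 gives the converse, which proves (2). ∎
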